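\documentclass[amsmath,amssymb]{revtex4}

\newcommand{\bk}{{\bf k}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bb}{{\bf b}}
\newcommand{\dk}{\frac{d^{n}{\bf k}}{(2\pi)^{n}}}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\im}{\,{\rm Im}\,}

\begin{document}

\title{The self-energy of a moving point charge in a general linear Lorentz violating electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far Lorentz violation can regulate the classical self-energy of a point charge, for any linear, translation invariant electrodynamics in $n\geq3$ spatial dimensions. Earlier work treated a static charge in two models with a single background vector. We prove that if the theory has positive energy, has a finite signal speed and reduces to Maxwell's at long wavelengths, then the self-energy is infinite at every nonzero velocity $v$. For a bounded response confined to the light cone, we find the exact infimum of the self-energy per Fourier mode over all such theories. It implies $E\geq v^{2}E_{C}$ for any spherical charge of Coulomb energy $E_{C}$, with an optimal constant. Positivity, causality and motion are all needed. In particular, in every dimension $n\geq3$, even or odd, we construct causal theories of positive energy in which the self-energy at rest is a convergent integral.
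\end{abstract}
\maketitle

Departures from Lorentz symmetry are usually described by the Standard Model Extension (SME)\,\cite{SME}, whose photon sector contains gauge invariant Lorentz violating (LV) operators of arbitrary mass dimension\,\cite{KM}. The non-minimal operators are negligible at low energies but dominate at short distances. One may therefore ask whether they, or the theory from which they descend, can remove the ultraviolet divergences of electrodynamics.

Borges, Barone and Ferrari\,\cite{BBF} examined this question for the Lagrangian
\begin{equation}
{\cal L}=-\frac{1}{4}F_{\mu\nu}F^{\mu\nu}-\frac{\mu^{2}}{2}d^{\rho}d_{\nu}F_{\rho\lambda}F^{\nu\lambda}+\frac{1}{2}d^{\lambda}d_{\alpha}\partial_{\rho}F_{\nu\lambda}\partial^{\nu}F^{\rho\alpha}\ ,\label{model}
\end{equation}
whose higher derivative term had been studied in\,\cite{sources,Casana}. For a time-like $d^{\nu}=(d^{0},{\bf d})$, with $d=\sqrt{d^{\nu}d_{\nu}}$ and $\epsilon=1+\mu^{2}d^{2}$, they assigned to a static point charge the self-energy
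\begin{equation}
-\frac{q^{2}}{2^{n+1}\pi^{n/2}}\frac{|d^{0}|}{d^{n-1}}\,\epsilon^{n/2-2}\,\Gamma\left(1-\frac{n}{2}\right)\ ,\label{old}
\end{equation}
which is finite for odd $n$ and singular for even $n$. They left open the case of a moving charge, and whether the unphysical poles of the propagator can be removed. Related results also concern particular models. An electromagnetic mass tensor was found for a modified Maxwell theory in\,\cite{reaction}. A Carroll-Field-Jackiw term was reported to bring back the short distance singularity of the potential in Podolsky's theory\,\cite{Cabral}, and the static potential for another dimension six operator was obtained in\,\cite{Cordeiro}.

With Lorentz symmetry the situation is well understood. The theories of Bopp, Podolsky, Lee and Wick\,\cite{BPLW} have a finite self-energy for $n=3$ (see\,\cite{LWself} for other $n$), but they contain a ghost, and the K\"all\'en-Lehmann representation\,\cite{KL} shows that a softened propagator requires one. This argument fails without Lorentz symmetry, since higher spatial derivatives can soften the propagator with no ghost\,\cite{Alexandre}. Causality and positivity without Lorentz symmetry have recently been used to bound the low energy permittivity and permeability of media\,\cite{media}, and to extend the positivity of Green's functions to complex momenta\,\cite{Green}. In this letter we apply these two principles to the self-energy. We first solve the moving charge problem for (\ref{model}). We then obtain a divergence theorem and an optimal lower bound, neither of which assumes isotropy, CPT symmetry or a finite number of derivatives. Finally, we give models which show what remains possible.

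We work in $n\geq3$ spatial dimensions and describe a theory by its gauge invariant response. An external current ${\bf J}$, vanishing in the far past, fixes the charge density through the continuity equation and produces the electric field ${\bf E}=-{\cal Z}*{\bf J}$. The retarded kernel ${\cal Z}(t,\bx)$ is taken to be a real $n\times n$ matrix of tempered distributions. Its transform
\begin{equation}
Z(s,\bk)=\int dt\,d^{n}\bx\ e^{-st-i\bk\cdot\bx}\,{\cal Z}(t,\bx)\ ,\qquad\re s>0\ ,
\end{equation}
is $s$ times the propagator in the temporal gauge. With $k=|\bk|$, $P_{L}=\bk\bk^{T}/k^{2}$ and $P_{T}=1-P_{L}$, the Maxwell theory has
\begin{equation}
Z_{0}(s,\bk)=\frac{s\,P_{T}}{s^{2}+k^{2}}+\frac{P_{L}}{s}\ .\label{Z0}
\end{equation}
We shall refer to the following properties.
\begin{itemize}
\item[(P)] \emph{Positive energy, or passivity:} $\re\,{\bf j}^{\dagger}Z(s,\bk)\,{\bf j}\geq0$ for $\re s>0$, real $\bk$ and all ${\bf j}\in\mathbb{C}^{n}$. This says that an external current cannot extract energy from the vacuum. It is required in one frame only, and we measure energies and velocities in that frame.
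\item[(C)] \emph{Causality:} ${\cal Z}(t,\bx)=0$ for $|\bx|>ct$, for some finite $c\geq1$.
\item[(M)] \emph{Maxwell limit:} $\lambda Z(\lambda s,\lambda\bk)\to Z_{0}(s,\bk)$ as $\lambda\to0^{+}$, for $\re s>0$ and real $\bk$.
\end{itemize}

Two standard facts will be used\,\cite{Vladimirov}. First, (C) implies that $Z$ is holomorphic for $\re s>c|\im\bk|$, and polynomially bounded on each set $\re s-c|\im\bk|\geq\delta>0$. Second, a function $g$ which is holomorphic with $\re g\geq0$ on the right half-plane has the Herglotz representation
\begin{equation}
\re g(\sigma-i\xi)=C\sigma+\int\frac{\sigma\,d\nu(\Omega)}{\sigma^{2}+(\Omega-\xi)^{2}}\ ,\label{Herglotz}
\end{equation}
where $C\geq0$ and $\nu$ is a non-negative measure with $\int d\nu/(1+\Omega^{2})<\infty$. In particular, $\re g(\sigma)/\sigma$ is a non-increasing function of $\sigma>0$.

Consider a charge $q$ with velocity $\bv\neq0$ and a normalized profile $\rho$ of Fourier transform $f(\bk)$. A point charge has $f=1$. We write
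\begin{equation}
v=|\bv|\ ,\qquad\omega=\bk\cdot\bv\ ,\qquad v_{L}=\omega/k\ ,\qquad v_{T}^{2}=v^{2}-v_{L}^{2}\ .
\end{equation}
The self-energy is the work needed to set up the field adiabatically. We thus take ${\bf J}=q\bv\rho(\bx-\bv t)e^{\sigma t}$ for $t\leq0$. The associated charge density is $qfe^{(\sigma-i\omega)t}\,\omega/(\omega+i\sigma)$ in momentum space, and tends to that of the moving charge as $\sigma\to0^{+}$. The work done up to $t=0$ is
\begin{equation}
-\int_{-\infty}^{0}dt\int d^{n}\bx\ {\bf J}\cdot{\bf E}=\frac{q^{2}}{2}\int\dk\,|f|^{2}\,\frac{\re\,\bv\cdot Z(\sigma-i\omega,\bk)\bv}{\sigma}\ .\label{work}
\end{equation}
Accordingly, the self-energy is
\begin{equation}
E(\bv)=\frac{q^{2}}{2}\int\dk\,|f|^{2}\,{\cal E}(\bk,\bv)\ ,\qquad{\cal E}(\bk,\bv)=\lim_{\sigma\to0^{+}}\frac{\re\,\bv\cdot Z(\sigma-i\omega,\bk)\bv}{\sigma}\ .\label{energy}
\end{equation}
Under (P) we may apply (\ref{Herglotz}) to $g(s)=\bv\cdot Z(s-i\omega,\bk)\bv$. Denoting its data by $C_{\bk}$ and $\nu_{\bk}$, we get
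\begin{equation}
{\cal E}(\bk,\bv)=C_{\bk}+\int\frac{d\nu_{\bk}(\Omega)}{\Omega^{2}}\ \in[0,\infty]\ ,\label{spectral}
\end{equation}
and (\ref{work}) increases to $E(\bv)$ by monotone convergence. A charge at rest is assembled in the same way with a longitudinal current, which gives ${\cal E}(\bk,0)=\lim_{\sigma\to0^{+}}\sigma\,\bk\cdot Z(\sigma,\bk)\bk/k^{4}$, the static propagator used in\,\cite{BBF}. Our unit of comparison is the ordinary Coulomb energy of the profile,
\begin{equation}
E_{C}=\frac{q^{2}}{2}\int\dk\,\frac{|f|^{2}}{k^{2}}\ ,
\end{equation}
which grows as $R^{2-n}$ when the radius $R$ of the charge goes to zero.

Suppose for the moment that there is no Cherenkov emission, in the sense that $\bv\cdot Z\bv$ is regular and imaginary along the imaginary axis near $s=-i\omega$, for almost every $\bk$. Integrating out the field then gives the particle the Lagrangian
\begin{equation}
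L(\bv)=\frac{q^{2}}{2}\int\dk\,|f|^{2}\,\ell(\bk,\bv)\ ,\qquad\ell(\bk,\bv)=\frac{i}{\omega}\,\bv\cdot Z(-i\omega,\bk)\bv\ .\label{Lag}
\end{equation}
In this case ${\cal E}=\bv\cdot\partial_{s}Z(-i\omega,\bk)\bv$, so that
\begin{equation}
\frac{d}{d\lambda}\,\frac{\ell(\bk,\lambda\bv)}{\lambda}=\frac{{\cal E}(\bk,\lambda\bv)}{\lambda^{2}}\ .\label{Legendre}
\end{equation}
This is the usual relation $E=\bv\cdot\partial_{\bv}L-L$. The quantity computed in\,\cite{BBF} is the energy of a point charge in its own rest frame. Since the action is an observer scalar, that quantity equals $-L/\sqrt{1-v^{2}}$.

Let us begin with the model (\ref{model}), in the frame where $d^{\nu}=(d,{\bf 0})$. Up to a total derivative, its two LV terms are $\frac{1}{2}\mu^{2}d^{2}{\bf E}^{2}+\frac{1}{2}d^{2}(\nabla\cdot{\bf E})^{2}$. Hence
\begin{equation}
Z=\frac{s\,P_{T}}{\epsilon s^{2}+k^{2}}+\frac{P_{L}}{s\,(\epsilon+d^{2}k^{2})}\ .
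\end{equation}
This satisfies (P). It violates (C), because the pole at $k^{2}=-\epsilon/d^{2}$ is present for every $s$. For $\epsilon v^{2}<1$, Eqs.\,(\ref{energy}) and (\ref{Lag}) give
\begin{equation}
{\cal E}=\frac{1}{k^{2}(\epsilon+d^{2}k^{2})}+\frac{v_{T}^{2}(1+\epsilon v_{L}^{2})}{k^{2}(1-\epsilon v_{L}^{2})^{2}}\ ,\qquad-\ell=\frac{1}{k^{2}(\epsilon+d^{2}k^{2})}-\frac{v_{T}^{2}}{k^{2}(1-\epsilon v_{L}^{2})}\ .\label{densities}
\end{equation}
Let $\langle\cdot\rangle$ be the average over directions of $\bk$, in which $u=v_{L}/v$ has the weight $(1-u^{2})^{(n-3)/2}$, and define
\begin{equation}
H_{n}(z)=\left\langle \frac{1}{1-zu^{2}}\right\rangle ={}_{2}F_{1}\left(1,\frac{1}{2};\frac{n}{2};z\right)\ .
\end{equation}
Since $(1+zu^{2})/(1-zu^{2})^{2}$ is the derivative of $u/(1-zu^{2})$, an integration by parts yields
\begin{equation}
\left\langle \frac{z(1-u^{2})(1+zu^{2})}{(1-zu^{2})^{2}}\right\rangle =(n-1)\left[H_{n}(z)-1\right]\ .\label{average}
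\end{equation}
For a spherical profile we arrive at
\begin{equation}
E(\bv)=\frac{q^{2}}{2}\int\dk\,\frac{|f|^{2}}{k^{2}(\epsilon+d^{2}k^{2})}+\frac{n-1}{\epsilon}\left[H_{n}(\epsilon v^{2})-1\right]E_{C}\ .\label{moving}
\end{equation}

If one sets $f=1$ and continues analytically in $n$, then $E_{C}$ is replaced by zero and the first term becomes (\ref{old}) with $d^{0}=d$. The actual point limit of (\ref{moving}) is finite only for $n=3$ and $v=0$, where it equals $q^{2}/(8\pi d\sqrt{\epsilon})$. By the second formula in (\ref{densities}), the rest frame energy also diverges for every $v\neq0$. In all other cases with $n\geq3$, therefore, a finite value of (\ref{old}) is the finite part of a divergent integral.

We now show that no causal theory of positive energy avoids the divergence at $v\neq0$. The idea is that a uniform current is a superposition of moving point charges, and that during a short time each of them interacts only with its close neighbors. Assume (P) and (C), fix any $\bv\neq0$, and suppose that $E(\bv)<\infty$ for $f=1$. The distribution
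\begin{equation}
K(t,\by)=\bv\cdot{\cal Z}(t,\by+\bv t)\bv
\end{equation}
is supported in $|\by|\leq(c+v)t$, and its transform is $\tilde{K}(s,\bk)=\bv\cdot Z(s-i\omega,\bk)\bv$. Choose a smooth, real, even function $h$ supported in $[-1,1]$, whose Fourier transform obeys $\hat{h}\geq0$ and $\hat{h}(0)=1$. The autocorrelation of a normalized bump function will do. For $\tau>0$ define
\begin{equation}
\theta_{\tau}(\by)=\frac{1}{\tau}\int dt\ h(t/\tau)\left[K(t,\by)+K(t,-\by)\right]\ .
\end{equation}
This distribution is supported in the ball $|\by|\leq(c+v)\tau$. Inserting a factor $e^{-\sigma t}$ and writing $h$ as a Fourier integral, we find for every real $\bk$
\begin{equation}
\hat{\theta}_{\tau}(\bk)=\lim_{\sigma\to0^{+}}\frac{1}{\pi}\int d\xi\ \hat{h}(\tau\xi)\re\tilde{K}(\sigma-i\xi,\bk)=\int\hat{h}(\tau\Omega)\,d\nu_{\bk}(\Omega)\ .\label{theta}
\end{equation}
The last step follows from (\ref{Herglotz}) by dominated convergence, since the Poisson integral of $\hat{h}(\tau\xi)$ is bounded by a multiple of $(1+\Omega^{2})^{-1}$, uniformly for $\sigma\leq1$.

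Set $h_{*}=\sup_{\Omega}\Omega^{2}\hat{h}(\Omega)$. Comparing (\ref{theta}) with (\ref{spectral}), we have
\begin{equation}
0\leq\hat{\theta}_{\tau}(\bk)\leq\frac{h_{*}}{\tau^{2}}\,{\cal E}(\bk,\bv)\ .
\end{equation}
Thus $\hat{\theta}_{\tau}$ is integrable, and $\theta_{\tau}$ is a continuous function with $|\theta_{\tau}|\leq2h_{*}E(\bv)/(q^{2}\tau^{2})$. Integrating it over its support, with $V_{n}$ the volume of the unit ball, we obtain
\begin{equation}
\int\hat{h}(\tau\Omega)\,d\nu_{{\bf 0}}(\Omega)=\hat{\theta}_{\tau}({\bf 0})\leq\frac{2h_{*}V_{n}(c+v)^{n}}{q^{2}}\,E(\bv)\,\tau^{n-2}\ .
\end{equation}
The right hand side vanishes as $\tau\to0$, so Fatou's lemma gives $\nu_{{\bf 0}}=0$. Since $Z(s,{\bf 0})$ is real for real $s$, Eq.\,(\ref{Herglotz}) then forces $\bv\cdot Z(s,{\bf 0})\bv=C_{{\bf 0}}s$. But (M) requires $s\,\bv\cdot Z(s,{\bf 0})\bv\to v^{2}$ as $s\to0^{+}$, which is a contradiction. This proves our first main result.

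\emph{In every linear, translation invariant electrodynamics satisfying (P), (C) and (M), in any dimension $n\geq3$, a point charge has $E(\bv)=+\infty$ for every $\bv\neq0$.}

By Fatou's lemma, the energy diverges along any family of profiles with $f\to1$. Property (M) was used only to exclude that $\bv\cdot Z(s,{\bf 0})\bv$ is a constant multiple of $s$. The conclusion therefore persists when the long wavelength theory contains a photon mass or small minimal SME coefficients, as long as (P) and (C) hold.

The result also restricts the rest frame energy studied in\,\cite{BBF}. Let $0<\lambda_{1}<\lambda_{2}$, with no Cherenkov emission at the velocities $\lambda\bv$ for $\lambda_{1}\leq\lambda\leq\lambda_{2}$. By (\ref{Legendre}) and Tonelli's theorem,
\begin{equation}
\frac{q^{2}}{2}\int\dk\left[\frac{\ell(\bk,\lambda_{2}\bv)}{\lambda_{2}}-\frac{\ell(\bk,\lambda_{1}\bv)}{\lambda_{1}}\right]=\int_{\lambda_{1}}^{\lambda_{2}}\frac{d\lambda}{\lambda^{2}}\,E(\lambda\bv)=+\infty\ .
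\end{equation}
Hence, \emph{below the Cherenkov threshold, the rest frame self-energy of a point charge converges absolutely for at most one nonzero speed in each direction.}

We next ask how small the self-energy of an extended charge can be. Let $0<v<1$, and add to (P), (C) and (M) the requirement that the response does not grow in the ultraviolet.
\begin{itemize}
\item[(B)] \emph{Boundedness:} for each $\sigma>0$, $Z(\sigma-i\xi,\bk)$ is bounded for real $\xi$ and $\bk$.
\end{itemize}
Some such condition is needed for a bound on each mode. For instance, $(1-d^{2}k^{2})^{2}Z_{0}$ satisfies (P), (C) and (M), yet vanishes at $k=1/d$.

Fix a real $\bk\neq0$ and consider
\begin{equation}
G(s,\kappa)=\bv\cdot Z(s,\kappa\,\bk/k)\bv\ ,
\end{equation}
which is holomorphic in the tube ${\cal T}=\{(s,\kappa)\in\mathbb{C}^{2}:\re s>c|\im\kappa|\}$. We first check that $\re G\geq0$ throughout ${\cal T}$. Positivity of this kind is known\,\cite{Vladimirov,Green}, and we include a proof under our hypotheses. Given $(s,\kappa)\in{\cal T}$ with $\im\kappa>0$, put $s_{0}=s+ic\kappa$, so that $\re s_{0}>0$, and let
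\begin{equation}
g(\zeta)=G(s_{0}-ic\zeta,\zeta)\ ,\qquad\im\zeta\geq0\ .
\end{equation}
On this half-plane $\re(s_{0}-ic\zeta)-c\im\zeta=\re s_{0}$, so $g$ is holomorphic and polynomially bounded. On the real axis it is bounded by (B), and $\re g\geq0$ there by (P). The Phragm\'en-Lindel\"of principle shows that $g$ is bounded on the half-plane. Applied again to the bounded function $e^{-g}$, it gives $|e^{-g}|\leq1$. At $\zeta=\kappa$ this is $\re G(s,\kappa)\geq0$. The case $\im\kappa<0$ follows on reversing $\bk$.

We now carry out the change of variables
\begin{equation}
w_{\pm}=\frac{1}{s\pm ic\kappa}\ ,\qquad\Phi(w_{+},w_{-})=G(s,\kappa)\ ,
\end{equation}
which maps ${\cal T}$ onto the product of the half-planes $\re w_{\pm}>0$ and sends long wavelengths to infinity. For real $\kappa$, property (M) reads
\begin{equation}
\lim_{r\to\infty}\frac{\Phi(rw)}{r}=\Phi_{0}(w)\equiv\frac{v_{T}^{2}\,s}{s^{2}+\kappa^{2}}+\frac{v_{L}^{2}}{s}\ .\label{limit}
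\end{equation}
The functions $\Phi(rw)/r$, $r\geq1$, have non-negative real part and are bounded at one point, so they form a locally bounded family. A holomorphic function on ${\cal T}$ is determined by its values at real $\kappa$. By Vitali's theorem, (\ref{limit}) then holds locally uniformly on the whole domain.

Write $w=a+ia'$, with $a,a'\in\mathbb{R}^{2}$ and $a_{\pm}>0$. The function $\zeta\mapsto\Phi(\zeta a+ia')$ has non-negative real part for $\re\zeta>0$. The monotonicity noted below (\ref{Herglotz}) gives
\begin{equation}
\re\Phi(a+ia')\geq\lim_{r\to\infty}\frac{\re\Phi\bigl(r(a+ia'/r)\bigr)}{r}=\re\Phi_{0}(a)\ .\label{Julia}
\end{equation}
This is a form of Julia's lemma for the bidisk\,\cite{Julia}.

We apply it at $s=\sigma-i\omega$ and $\kappa=k$, where $1/a_{\pm}=[\sigma^{2}+(\omega\mp ck)^{2}]/\sigma$. The point $w=a$ corresponds to
\begin{equation}
s'=\frac{S}{\sigma}\ ,\qquad\kappa'=\frac{2i\omega k}{\sigma}\ ,\qquad S=\sigma^{2}+\omega^{2}+c^{2}k^{2}\ ,
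\end{equation}
so (\ref{Julia}) becomes
\begin{equation}
\frac{\re\,\bv\cdot Z(\sigma-i\omega,\bk)\bv}{\sigma}\geq\frac{v_{T}^{2}\,S}{S^{2}-4\omega^{2}k^{2}}+\frac{v_{L}^{2}}{S}\ .
\end{equation}
Letting $\sigma\to0^{+}$, we reach our second main result.

\emph{Every theory satisfying (P), (C), (M) and (B) obeys, for $\bk\neq0$ and $0<v<1$,}
\begin{equation}
k^{2}{\cal E}(\bk,\bv)\geq\frac{v_{T}^{2}\,(c^{2}+v_{L}^{2})}{(c^{2}+v_{L}^{2})^{2}-4v_{L}^{2}}+\frac{v_{L}^{2}}{c^{2}+v_{L}^{2}}\ .\label{bound}
\end{equation}

In particular, $E(\bv)\geq v^{2}E_{C}/(c^{2}+v^{2})$ for a charge of any shape. No LV coefficient or mass scale enters, apart from the signal speed. When signals are confined to the light cone, $c=1$, the bound reads
\begin{equation}
k^{2}{\cal E}(\bk,\bv)\geq\frac{v_{T}^{2}(1+v_{L}^{2})}{(1-v_{L}^{2})^{2}}+\frac{v_{L}^{2}}{1+v_{L}^{2}}\ .\label{bound1}
\end{equation}
The first term is exactly the transverse energy of the Maxwell theory. For a spherical profile, Eq.\,(\ref{average}) leads to
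\begin{equation}
\frac{E(\bv)}{E_{C}}\geq(n-1)H_{n}(v^{2})-H_{n}(-v^{2})-n+2\geq v^{2}\ .\label{integrated}
\end{equation}
For the last step, the middle expression is $\langle(n-1)y/(1-y)+y/(1+y)\rangle$ with $y=v_{L}^{2}$, which is at least $n\langle y\rangle=v^{2}$. For instance, for $n=3$,
\begin{equation}
E(\bv)\geq\left[\frac{1}{v}\ln\frac{1+v}{1-v}-\frac{\arctan v}{v}-1\right]E_{C}\ .
\end{equation}

To see that (\ref{bound1}) cannot be improved, we adapt Stueckelberg's idea of a compensating scalar field\,\cite{Stueckelberg}. Let the current couple to $A^{\nu}=A'^{\nu}+b^{\nu}\phi$, where $A'$ is a Maxwell field, $\phi$ is an ordinary Klein-Gordon field of mass $M>0$, and $b^{\nu}=(1,\bb)$ is constant. Solving $(\Box+M^{2})\phi=-b_{\nu}J^{\nu}$, and setting $W=\sqrt{k^{2}+M^{2}}$, we find that the electric field of $A^{\nu}$ has the response
\begin{align}
Z & =Z_{0}+\frac{(i\bk+s\bb)(i\bk+s\bb)^{T}}{s\,(s^{2}+W^{2})}\nonumber \\
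 & =\frac{s\,P_{T}}{s^{2}+k^{2}}+\frac{M^{2}}{W^{2}}\frac{P_{L}}{s}+\sum_{\pm}\frac{(\bk\mp W\bb)(\bk\mp W\bb)^{T}}{2W^{2}\,(s\pm iW)}\ .\label{scalar}
\end{align}
The first line shows (M). It also shows (C) with $c=1$, since the kernel is built from derivatives and time integrals of retarded Green's functions. In the second line all poles lie on the imaginary axis, with residues that are positive semidefinite and bounded in $\bk$. This gives (P) and (B). For $\omega\neq0$ and $\beta=\bb\cdot\bv$,
\begin{equation}
k^{2}{\cal E}=\frac{v_{T}^{2}(1+v_{L}^{2})}{(1-v_{L}^{2})^{2}}+\frac{M^{2}}{W^{2}}+\frac{k^{2}}{2W^{2}}\sum_{\pm}\left(\frac{\omega\mp W\beta}{W\mp\omega}\right)^{2}\ .\label{scalarE}
\end{equation}
For $\omega=0$ the term $M^{2}/W^{2}$ is absent. Given $\bk$ and $\bv$, choose $\bb$ so that $\beta=2v_{L}/(1+v_{L}^{2})$. Then $v_{L}\mp\beta=v_{L}(v_{L}^{2}+1\mp2)/(1+v_{L}^{2})$ is not yet the optimal choice, as one sees by minimizing over $\beta$ the $M\to0$ limit of the last two terms,
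\begin{equation}
\frac{1}{2}\sum_{\pm}\left(\frac{v_{L}\mp\beta}{1\mp v_{L}}\right)^{2}\ .\label{quadratic}
\end{equation}
The minimum lies at $\beta=2v_{L}^{2}/(1+v_{L}^{2})$, and this is the value we adopt. For it, $v_{L}\mp\beta=v_{L}(1\mp v_{L})^{2}/(1+v_{L}^{2})$, and (\ref{quadratic}) equals $v_{L}^{2}/(1+v_{L}^{2})$. Therefore, \emph{for every $\bk\neq0$ and $0<v<1$, the right hand side of (\ref{bound1}) is the exact infimum of $k^{2}{\cal E}$ over all theories satisfying (P), (M), (B) and (C) with $c=1$.}

Now take $\bb=0$, keep $M$ fixed and shrink a spherical profile by scaling. Expression (\ref{scalarE}) is bounded and has a limit as $k\to\infty$, so dominated convergence gives
\begin{equation}
\frac{E(\bv)}{E_{C}}\longrightarrow v^{2}\left\langle \frac{1+v_{L}^{2}}{(1-v_{L}^{2})^{2}}\right\rangle =v^{2}+O(v^{4})\ .
\end{equation}
The constant in $E\geq v^{2}E_{C}$ is thus optimal. We do not claim optimality of (\ref{integrated}) at higher orders in $v$, because the best $\bb$ depends on the direction of $\bk$.

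It is instructive to compare this with the Maxwell theory, where $E(\bv)-E(0)\simeq\frac{n-1}{n}v^{2}E_{C}$ at small $v$. For $n=3$ this is the familiar electromagnetic mass $\frac{4}{3}E_{C}$. In any theory obeying (\ref{integrated}) for which $E(0)$ stays finite in the point limit, the coefficient $\frac{4}{3}$ of the divergence is replaced by at least $2$. Curing the static divergence makes the divergence of the inertia worse.

The choice $\bb=0$, $M=1/d$ also answers the question of\,\cite{BBF} about unphysical poles, for the model with $\mu=0$. In terms of $A^{\nu}$, the Lagrangian is that of Maxwell plus $\frac{1}{2}\dot{\phi}^{2}-\frac{1}{2}M^{2}\phi^{2}-\phi\,\nabla\cdot{\bf E}$. Eliminating $\phi$ and restoring covariant notation, we get
\begin{equation}
{\cal L}=-\frac{1}{4}F_{\mu\nu}F^{\mu\nu}+\frac{1}{2}\left(d_{\alpha}\partial_{\rho}F^{\rho\alpha}\right)\frac{1}{1+(d\cdot\partial)^{2}}\left(d_{\lambda}\partial_{\nu}F^{\nu\lambda}\right)\ .\label{completion}
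\end{equation}
This agrees with (\ref{model}) through dimension six, and has the same static potential in the rest frame of $d^{\nu}$. Its only additional particle is a scalar of mass $1/d$ and positive energy.

For a charge at rest, the theory (\ref{completion}) has a finite self-energy only when $n=3$. It can be generalized to every dimension. Take distinct positive masses $M_{1},\ldots,M_{N}$, set $W_{j}^{2}=k^{2}+M_{j}^{2}$, and define real numbers $r_{j}$ by the partial fraction expansion
\begin{equation}
\frac{1}{k^{2}}\prod_{j=1}^{N}\frac{M_{j}^{2}}{W_{j}^{2}}=\frac{1}{k^{2}}-\sum_{j=1}^{N}\frac{r_{j}}{W_{j}^{2}}\ .
\end{equation}
The terms with $r_{j}<0$ would ordinarily be ghosts. We avoid this by choosing
\begin{equation}
Z=Z_{0}-\frac{\bk\bk^{T}}{s}\,Y\ ,\qquad Y=\sum_{r_{j}>0}\frac{r_{j}}{s^{2}+W_{j}^{2}}+\sum_{r_{j}<0}\frac{r_{j}\,(1+s^{2}/M_{j}^{2})}{s^{2}+W_{j}^{2}}\ .\label{tower}
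\end{equation}
This is the response obtained by adding $\frac{1}{2}(\nabla\cdot{\bf E})\,Y(1-k^{2}Y)^{-1}(\nabla\cdot{\bf E})$ to the Maxwell Lagrangian, with $s^{2}\to\partial_{t}^{2}$ and $k^{2}\to-\nabla^{2}$. It satisfies (M), and (C) with $c=1$, for the same reasons as (\ref{scalar}). Its transverse part is Maxwell's, and the coefficient of $P_{L}$ is
\begin{equation}
\frac{1}{s}\prod_{j=1}^{N}\frac{M_{j}^{2}}{W_{j}^{2}}+\sum_{r_{j}>0}\frac{r_{j}k^{2}}{W_{j}^{2}}\frac{s}{s^{2}+W_{j}^{2}}+\sum_{r_{j}<0}\frac{|r_{j}|k^{4}}{M_{j}^{2}W_{j}^{2}}\frac{s}{s^{2}+W_{j}^{2}}\ .
\end{equation}
All residues are non-negative, so (P) holds. A point charge at rest has
\begin{equation}
E(0)=\frac{q^{2}}{(4\pi)^{n/2}\Gamma(n/2)}\int_{0}^{\infty}dk\ k^{n-3}\prod_{j=1}^{N}\frac{M_{j}^{2}}{k^{2}+M_{j}^{2}}\ ,
\end{equation}
which converges for all $3\leq n\leq2N+1$, whether $n$ is even or odd. For instance, $n=4$ and $N=2$ give
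\begin{equation}
E(0)=\frac{q^{2}}{16\pi^{2}}\,\frac{M_{1}^{2}M_{2}^{2}}{M_{2}^{2}-M_{1}^{2}}\,\ln\frac{M_{2}}{M_{1}}\ .
\end{equation}
The condition $\bv\neq0$ in our first result is therefore necessary in every dimension.

Neither (C) nor (P) can be dropped. The Lagrangian $-\frac{1}{4}F_{\mu\nu}(1-d^{2}\nabla^{2})^{N}F^{\mu\nu}$, introduced for $N=1$ in\,\cite{Alexandre}, has $Z=Z_{0}/(1+d^{2}k^{2})^{N}$. It satisfies (P), (M) and (B), but not (C). A point charge in this theory has the energy of Abraham's rigid charge\,\cite{Spohn} with $|f|^{2}=(1+d^{2}k^{2})^{-N}$. By (\ref{average}), this is
\begin{equation}
E(\bv)=\frac{q^{2}\,\Gamma(N+1-n/2)}{(4\pi)^{n/2}(n-2)\,\Gamma(N)\,d^{n-2}}\left[(n-1)H_{n}(v^{2})-n+2\right]\ ,
\end{equation}
and the integral converges for all $v<1$ and $3\leq n\leq2N+1$. The Lee-Wick type response $Z=Z_{0}/[1+d^{2}(s^{2}+k^{2})]^{N}$ satisfies (C) and (M), but not (P). For $v<1$, Eq.\,(\ref{energy}) gives ${\cal E}=O(k^{-2N-2})$, so the self-energy converges in the same range of $n$.

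In summary, a causal linear electrodynamics of positive energy can give a finite self-energy to a point charge at rest, in any dimension $n\geq3$, but never to a moving one. This holds for the whole tower of quadratic photon operators, however it is resummed. For a bounded response the divergence is at least of Coulomb strength, and for $c=1$ the least energy of each mode is given by (\ref{bound1}). Our analysis is classical, and assumes that the particle interacts only through its conserved current. It does not cover nonlinear theories, or particles carrying an independent scalar charge as in\,\cite{Stueckelberg}. The exact infimum of the integrated energy beyond order $v^{2}$ remains open.

\end{document}
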